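\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Chromatic Smith implies chromatic Floyd]{A short proof that chromatic Smith theorems imply chromatic Floyd theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a subgroup of a finite $p$--group $G$. Kuhn and Lloyd discovered that if $K(m)_*$--acyclicity of $X^H$ forces $K(n)_*$--acyclicity of $X^G$ for all $p$--local finite $G$--spaces $X$, then the dimension of $K(m)_*(X^H)$ is always at least that of $K(n)_*(X^G)$. Their argument splits $G$--spectra using Jeff Smith's idempotents, and depends on the representation theory of the symmetric groups.

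We prove their theorem, at all primes and all heights, with no idempotents, no representation theory, and no equivariant spectra. In their place we use the mapping cone of $1-\rho\kappa$ acting on a smash power, where $\rho$ and $\kappa$ antisymmetrize along the rows and the columns of a triangle. The two algebraic facts needed are each proved in a few lines.
\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

Throughout, $G$ is a finite $p$--group and $H$ is a subgroup. Two classical theorems compare the fixed point spaces $X^H$ and $X^G$ of a finite $G$--C.W.~complex $X$. The first, due to P.~A.~Smith \cite{smith}, says that $X^G$ is mod $p$ acyclic whenever $X^H$ is. The second, due to E.~E.~Floyd \cite{floyd}, is the inequality
$$ \dim_{\Z/p} H_*(X^H;\Z/p) \geq \dim_{\Z/p} H_*(X^G;\Z/p).$$

One can ask for the same statements in Morava $K$--theory. Let $K(n)$ be the $n$th such theory at the prime $p$, with $K(0) = H\Q$ and $K(\infty) = H\Z/p$, and, for a based space $X$, write
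$$k_n(X) = \dim_{K(n)_*} \widetilde K(n)_*(X).$$
The following terminology comes from Kuhn and Lloyd \cite{KL}.

\begin{defn} A {\em $p$--local finite $G$--space} is a based $G$--space that is a retract, up to equivariant homotopy, of $A_{(p)}$ for some finite based $G$--C.W.~complex $A$. Let $0 \leq n,m \leq \infty$.

{\bf (a)} \ The {\em $(G,H,n,m)$ Chromatic Smith Theorem} is the assertion that $k_m(X^H) = 0$ implies $k_n(X^G)=0$, for every $p$--local finite $G$--space $X$.

{\bf (b)} \ The {\em $(G,H,n,m)$ Chromatic Floyd Theorem} is the assertion that $k_m(X^H) \geq k_n(X^G)$, for every $p$--local finite $G$--space $X$.
\end{defn}

By work of Balmer and Sanders \cite{BS}, knowing when (a) holds amounts to knowing the topology of the Balmer spectrum of equivariant stable homotopy theory. The abelian case was settled in \cite{6author} (see also \cite{BK}), and the answer for all $G$ is given in the recent preprints \cite{BHLM, openai}.

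The main theorem of \cite{KL} says that each such acyclicity statement carries with it a statement about all $p$--local finite $G$--spaces: (a) implies (b). The proof there adapts a construction of Jeff Smith \cite[Appendix C]{ravenel}, known for its role in the Periodicity Theorem \cite{HS}. The same method was later used for excisive functors in \cite[\S 12]{ABHS}, and it is the only earlier proof that we know of. In this paper we give a shorter and more elementary one.

\section{Main Results} \label{results section}

\subsection{The theorem and the construction}

Here is the result to be proved.

\begin{thm}[{\cite[Theorem 2.2]{KL}}] \label{main thm} For all $H \leq G$ and $0 \leq n,m \leq \infty$, the $(G,H,n,m)$ Chromatic Smith Theorem implies the $(G,H,n,m)$ Chromatic Floyd Theorem.
\end{thm}

Like Kuhn and Lloyd, we turn a counterexample to the Floyd statement into a counterexample to the Smith statement. We do so with two elements of an integral group ring.

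\begin{defn} \label{triangle defn} Given $d \geq 1$, arrange $N = \binom{d+1}{2}$ boxes in a triangle, with left justified rows of lengths $d, d-1, \dots, 1$ from top to bottom. View $\Sigma_N$ as the group of permutations of the boxes, and let $R$ and $C$ be the subgroups preserving each row and each column, respectively. In $\Z[\Sigma_N]$, let
$$ \rho = \sum_{\sigma \in R} \sgn(\sigma)\sigma \quad \text{ and } \quad \kappa = \sum_{\sigma \in C} \sgn(\sigma)\sigma.$$
\end{defn}

Note that {\em both} sums are signed, so $\rho\kappa$ is not a Young symmetrizer.

\begin{thm} \label{cone thm} Let $m \geq 1$, and let $X$ be a based $G$--C.W.~complex with $k_m(X^H) < k_n(X^G) \leq \infty$. Put $a = k_m(X^H)$, choose $s \geq 1$ so large that $d = (a+1)^s$ exceeds $2(p-1)a^s$, and let $Y = X^{\sm s} \vee \Sigma X^{\sm s}$. Then the mapping cone $F$ of
$$ 1 - \rho\kappa: \Sigma^2 Y^{\sm N} \ra \Sigma^2 Y^{\sm N}$$
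satisfies $k_m(F^H) = 0$ and $k_n(F^G) \neq 0$.
\end{thm}

The reason is that $\rho\kappa$ is zero on the $N$th tensor power of a small vector space, but has a nonzero fixed vector in the $N$th tensor power of a large one. The meanings of `small' and `large' differ by a constant factor, and passing from $X$ to $Y$ makes this factor harmless.

\subsection{Comparison with earlier work}

In \cite[\S 6]{KL}, the counterexample is a stable wedge summand of a smash power of $X$, cut out by a Young idempotent. One needs the hook length formula, and a $p$--core partition, to know that the idempotent is defined over $\Z_{(p)}$. One then needs Jeff Smith's theorem \cite[Theorem C.2.1]{ravenel}, which determines exactly the graded vector spaces that it kills. Odd primes call for a second family of idempotents and a numerical lemma to choose between the two, and height 0 calls for a change of characteristic. Finally, one must pass to $G$--spectra to split the idempotent, and then return to spaces. None of these steps occurs below: a mapping cone can be formed from any self map, and we have no need of a sharp vanishing criterion.

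Several of our ingredients are not new. Separating Morava $K$--theories by letting a group ring act on a smash power is Jeff Smith's idea, brought to this problem by Kuhn and Lloyd, and our triangle is the shape they use when $p=2$. The filtration in Lemma \ref{kunneth lemma} is the one in \cite[Lemma 6.2]{KL}. Proposition \ref{small prop} is a known bound on alternating powers: see \cite[\S 4]{CEO}, where alternating powers are also compared with the growth of tensor powers. Proposition \ref{large prop} is, in essence, the staircase case of James' calculation \cite[\S 10]{james} with a tableau and the tableau obtained by reversing its rows. We prove all three of these statements directly. Our contribution is the observation that, with a mapping cone and the familiar tensor power trick, they are enough.

\subsection{Organization of the rest of the paper} In \S\ref{background section} we list the standard facts we use about $G$--spaces and Morava $K$--theory. Both theorems are proved in \S\ref{proof section}, and \S\ref{remarks section} has two closing comments.

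\section{Background} \label{background section}

\subsection{$G$--spaces} Our $G$--spaces are based, and may be taken to be $G$--C.W.\ complexes. Passage to fixed points commutes with wedges, smash products, and mapping cones. The localization map $X \ra X_{(p)}$ induces an isomorphism in $\Z_{(p)}$--homology on each fixed point space, and so does not change the numbers $k_n(X^K)$, $K \leq G$. When all the spaces $X^K$ are simply connected, it restricts to the usual $p$--localization of each of them \cite{MMT}.

\subsection{Morava $K$--theories} \label{morava subsection}
The following facts can be found in \cite{wurgler86, wurgler91}. The ring $K(n)_*$ is a graded field concentrated in even degrees, of characteristic $p$ if $n \geq 1$. There is a natural associative K\"unneth isomorphism
$$ \widetilde K(n)_*(X) \otimes_{K(n)_*} \widetilde K(n)_*(Y) \simeq \widetilde K(n)_*(X \sm Y).$$
Under it, interchanging $X$ and $Y$ induces $x \otimes y \mapsto (-1)^{|x||y|} y \otimes x$, unless $p=2$ and $0<n<\infty$. In that case it induces
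\begin{equation} \label{twist formula} x \otimes y \mapsto y \otimes x + v_n\, q(y) \otimes q(x),
\end{equation}
where $q$ is a natural $K(n)_*$--linear operation with $q^2=0$.

If $U$ is a graded vector space, $U^{\otimes N}$ will denote its tensor power with the usual action of $\Sigma_N$, which permutes the factors with Koszul signs. The extra term in (\ref{twist formula}) does not affect the one question we will ask.

\begin{lem} \label{kunneth lemma} Let $Y$ be a based space and let $U = \widetilde K(n)_*(Y)$. An element $z \in \Z[\Sigma_N]$ acts injectively on $\widetilde K(n)_*(Y^{\sm N})$ if and only if it acts injectively on $U^{\otimes N}$.
\end{lem}
\begin{proof} We are comparing two actions on one vector space, and they are equal except in the case (\ref{twist formula}). In that case, $U$ is the union of its finite dimensional $q$--stable graded subspaces, whose tensor powers are preserved by both actions. So we may assume that $U$ is finite dimensional.

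Extend a homogeneous basis of $\ker q$ to one of $U$, and filter $U^{\otimes N}$ by the number of factors of a basis tensor that are not in $\ker q$. As $q(U) \subseteq \ker q$, the extra term in (\ref{twist formula}) strictly lowers this number. Adjacent transpositions generate $\Sigma_N$, so both actions preserve the filtration and they agree on its subquotients. For either action, $z$ is bijective exactly when it is bijective on each subquotient.
\end{proof}

\section{The mapping cone construction, and the proof of Theorem \ref{main thm}} \label{proof section}

\subsection{Using the group ring to make self maps} \label{cone subsection}

Given $z = \sum z_{\sigma}\sigma \in \Z[\Sigma_N]$, fix a based map $\theta: S^2 \ra \bigvee_{\sigma \in \Sigma_N} S^2$ having degree $z_{\sigma}$ on the sphere indexed by $\sigma$. For a based $G$--space $Y$, we write $z$ also for the $G$--map
$$ S^2 \sm Y^{\sm N} \xra{\theta \sm 1} \bigvee_{\sigma \in \Sigma_N} S^2 \sm Y^{\sm N} \xra{(1 \sm \sigma)_{\sigma}} S^2 \sm Y^{\sm N}.$$
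This map is natural in $Y$, induces the action of $z$ in any reduced homology theory, and restricts on $K$--fixed points to the corresponding map for $Y^K$. Taking $z = 1 - \rho\kappa$ defines the space $F$ of Theorem \ref{cone thm}.

\begin{lem} \label{finite lemma} If $X$ is a $p$--local finite $G$--space, then so is $F_{(p)}$.
\end{lem}
\begin{proof} With $s$, $d$, and $\theta$ held fixed, $F = F(X)$ is a functor of $X$. It preserves $G$--homotopies, commutes with fixed points, and has values whose fixed point spaces are simply connected. It also preserves finite $G$--C.W.~complexes, up to $G$--homotopy equivalence.

Let $X$ be a homotopy retract of $A_{(p)}$, with $A$ finite. Then $F(X)_{(p)}$ is a homotopy retract of $F(A_{(p)})_{(p)}$. By the K\"unneth theorem and the five lemma, $F(A) \ra F(A_{(p)})$ is a $\Z_{(p)}$--homology isomorphism on all fixed point spaces. Thus $F(A_{(p)})_{(p)} \simeq F(A)_{(p)}$, by the equivariant Whitehead theorem.
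\end{proof}

\subsection{Two properties of $\rho\kappa$, and the proofs of the theorems}

In the next two propositions, $d$, $N$, $\rho$, and $\kappa$ are as in Definition \ref{triangle defn}, and $\F_*$ is a graded field concentrated in even degrees.

\begin{prop} \label{small prop} If $\F_*$ has characteristic $p$, and $W$ is a graded $\F_*$--vector space with $(p-1)\dim W < d$, then $\rho$ acts as zero on $W^{\otimes N}$.
\end{prop}

\begin{prop} \label{large prop} If $\F_*$ has any characteristic, and $V$ is a graded $\F_*$--vector space whose even part has dimension at least $d$, then $\rho\kappa$ fixes a nonzero element of $V^{\otimes N}$.
\end{prop}

These are proved in \S\ref{triangle subsection}. First we deduce the theorems.

\begin{proof}[Proof of Theorem \ref{cone thm}] Let $W = \widetilde K(m)_*(Y^H)$ and $V = \widetilde K(n)_*(Y^G)$.

The dimension of $W$ is $2a^s$, and $K(m)_*$ has characteristic $p$. By our choice of $s$ and Proposition \ref{small prop}, $1-\rho\kappa$ is the identity on $W^{\otimes N}$. By Lemma \ref{kunneth lemma}, it acts injectively, and so bijectively, on the finite dimensional vector space $\widetilde K(m)_*((Y^H)^{\sm N})$. Hence $k_m(F^H)=0$.

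Next, $V$ is the direct sum of $\widetilde K(n)_*(X^G)^{\otimes s}$ and its shift by one degree, so its even part has dimension $k_n(X^G)^s \geq (a+1)^s = d$. By Proposition \ref{large prop} and Lemma \ref{kunneth lemma}, $1-\rho\kappa$ is not injective on $\widetilde K(n)_*((Y^G)^{\sm N})$. Hence $k_n(F^G) \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}] Let $m \geq 1$. If $X$ is a counterexample to the $(G,H,n,m)$ Chromatic Floyd Theorem, then Theorem \ref{cone thm} and Lemma \ref{finite lemma} show that $F_{(p)}$ is a counterexample to the $(G,H,n,m)$ Chromatic Smith Theorem.

The case $m=0$ is degenerate. If $H=G$ and $n=0$, the Floyd statement is a tautology, and otherwise the Smith statement is false, as we now check. Let $\lambda$ be a homomorphism from $G$ to the $p$th roots of unity in $\C$ that is trivial on $H$, and is nontrivial if $H \neq G$. (This exists because maximal subgroups of $G$ are normal of index $p$.) The $p$th power map on $\C \cup \{\infty\}$ is a $G$--map $S^{\lambda} \ra S^2$. Its mapping cone $M$ has $M^H = S^2 \cup_p e^3$, which is rationally acyclic. If $H \neq G$, then $M^G \simeq S^1 \vee S^2$, and if $H=G$ and $n \geq 1$, then $M^G = S^2 \cup_p e^3$. Either way $k_n(M^G) = 2$, so $(\Sigma M)_{(p)}$ is a counterexample.
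\end{proof}

\subsection{The calculations in the triangle} \label{triangle subsection}

Once a homogeneous basis of a vector space is chosen, its $N$th tensor power has a basis indexed by the ways of filling the boxes of the triangle with basis vectors. We will twice use the following observation: the signed sum over a group of permutations is a left multiple of the signed sum over any subgroup, as one sees by decomposing the group into cosets.

\begin{proof}[Proof of Proposition \ref{small prop}] Let $w \in W^{\otimes N}$ be a basis tensor. The top row has $d > (p-1)\dim W$ boxes, so some $p$ of them hold the same basis vector. Let $\gamma \in R$ be a $p$--cycle on these boxes, and let $g = \sgn(\gamma)\gamma$. Then $gw = \epsilon w$ for a scalar $\epsilon$. Since $g^p=1$, we have $\epsilon^p=1$, and so $\epsilon = 1$ in characteristic $p$. Thus
$$ (1 + g + \dots + g^{p-1})w = pw = 0.$$
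As $\rho$ is a left multiple of $1 + g + \dots + g^{p-1}$, it too kills $w$.
\end{proof}

For the other proposition, choose linearly independent homogeneous elements $x_1, \dots, x_d \in V$ of even degree. A filling of the triangle by the numbers $1, \dots, d$ now names a tensor product of these. Distinct fillings are linearly independent, and $\Sigma_N$ permutes them without signs. Let $x$ be the filling in which every row, and every column, counts down to 1.

\begin{ex} When $d=4$ and $d=2$, $x$ is respectively
$$
\begin{array}{|c|c|c|c|}
\hline
4&3&2&1 \\ \cline{1-4}
3&2&1& \multicolumn{1}{c}{} \\ \cline{1-3}
2&1& \multicolumn{2}{c}{} \\ \cline{1-2}
1& \multicolumn{3}{c}{} \\ \cline{1-1}
\end{array}
\qquad \text{ and } \qquad
\begin{array}{|c|c|}
\hline
2&1 \\ \cline{1-2}
1& \multicolumn{1}{c}{} \\ \cline{1-1}
\end{array}\ .
$$
In the second case, reading by rows, $x = [211]$, $\rho = 1 - (12)$, and $\kappa = 1-(13)$. Then $\kappa$ sends $[211]-[121]$ to $[211]-[112]$, and $\rho$ sends this back to $[211]-[121]$.
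\end{ex}

\begin{proof}[Proof of Proposition \ref{large prop}] We claim that if $\sigma \in R$, and no column of $\sigma x$ has a repeated entry, then $\sigma = 1$. Indeed, the row of $\sigma x$ of length $l$ holds $1, \dots, l$ in some order. Read the first column from the bottom up. The first entry is 1. The second is 1 or 2, and is not a repeat, so it is 2. Continuing, the $l$th entry is $l$, so $\sigma$ fixes every box in the first column. Deleting that column leaves the same situation with $d-1$ in place of $d$, and the claim follows by induction.

A filling with a repeated entry in a column is fixed by a transposition $\tau \in C$. It is thus killed by $1-\tau$, and so by $\kappa$. The claim therefore gives the first of the equations
$$ \kappa\rho x = \kappa x \quad \text{ and } \quad \rho\kappa x = \rho x.$$
The second follows by exchanging rows and columns, as $x$ is symmetric. Combining them,
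$$ \rho\kappa(\rho x) = \rho(\kappa \rho x) = \rho \kappa x = \rho x.$$
Finally, $\rho x \neq 0$, because the fillings $\sigma x$, for $\sigma \in R$, are all distinct.
\end{proof}

\section{Final remarks} \label{remarks section}

\subsection{Infinite complexes} Theorem \ref{cone thm} does not require $X$ to be finite, so it also yields the application in \cite[Remarks 2.3(b)]{KL}. Bousfield \cite{bousfield} showed that a $K(m)_*$--acyclic space is $K(n)_*$--acyclic when $1 \leq n \leq m$. Apply this to $F$, with $G$ trivial. It follows that $k_n(X) \leq k_m(X)$, for such $n$ and $m$, whenever $X$ is a space with $k_m(X)$ finite.

\subsection{Spectra} The proof of Theorem \ref{cone thm} applies unchanged to a $G$--spectrum $X$, with geometric fixed points in place of fixed points, as these are exact and symmetric monoidal. In this setting, the idempotents used in \cite[Theorem 6.1]{KL} give something extra: there $F$ is a wedge summand of a smash power of $X$, and the power is usually much smaller than ours. Our construction does not have this feature, which plays no part in the statement of Theorem \ref{main thm}.

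\end{document}
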